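\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\deq}{\overset{d}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Geodesics from scaling and planarity]{Semi-infinite geodesics in Brownian last-passage percolation from scaling and planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Sepp\"al\"ainen and Sorensen on infinite geodesics in Brownian last-passage percolation. The theorem covers existence in all directions, directedness, uniqueness and its failure at countably many points, coalescence, and the absence of bi-infinite geodesics in fixed directions. Beyond elementary properties of Brownian motion, our only input is the Gaussian concentration inequality. The proof does not use the Burke property, the limit shape, the law of the Busemann functions, dual geodesics, or a modification argument.
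\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brownian last-passage percolation}
In Brownian last-passage percolation (BLPP), each level of $\Z\times\R$ carries an independent Brownian motion. An up-right path collects the increments along its horizontal segments, and a geodesic is a path that collects as much as possible. The model comes from the study of queues in series by Glynn and Whitt~\cite{GW91}. O'Connell and Yor~\cite{OY01} developed its stationary version through a Brownian form of Burke's theorem.

The basic description of the infinite geodesics of BLPP is due to Sepp\"al\"ainen and Sorensen~\cite[Theorem 3.1]{SS23a}. We restate it as Theorem~\ref{thm:main} and give a new proof of all seven of its parts.

\subsection{Earlier work on semi-infinite geodesics}
The proof in~\cite{SS23a} uses exact solvability. It starts from the theorem of Alberts, Rassoul-Agha and Simper~\cite{ARS20} that Busemann functions exist and have explicit laws, which in turn rests on the Burke property. These functions are assembled into a process indexed by all directions, and geodesics are built from that process. Coalescence is proved, following~\cite{Pim16,Sep20}, by inverting the queuing maps and studying dual geodesics in a second Brownian environment. A later proof of coalescence~\cite{SS23b} avoids the dual geodesics, but it needs the joint law of the Busemann functions across directions. Rassoul-Agha and Sweeney~\cite{RS24} treat bi-infinite geodesics without fixing their directions, with parts of Theorem~\ref{thm:main} as input.

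An older route, which needs no solvability, goes back to Newman~\cite{New95} and Licea and Newman~\cite{LN96}. Concentration of passage times around a curved limit shape forces geodesics to be nearly straight. Coalescence comes from a local modification of the environment and a Burton--Keane count, and Busemann functions are then obtained from coalescence. This program has been completed in models where a symmetry determines the shape, for example in~\cite{HN01,BCK14,Bak16}.

\subsection{Techniques of this paper}
The proof has four steps.
\begin{enumerate}\itemsep=3pt
\item \emph{Straightness.} By scaling, the mean passage time across $n$ levels in time $t$ is exactly $a_n\sqrt t$. The two halves of a geodesic across $2n$ levels involve the same constant $a_n$, so concentration locates the midpoint. We never need the asymptotics of $a_n$, only a trivial lower bound.
\item \emph{Busemann limits.} Differences of passage times are asymptotically monotone in the direction. Hence they converge in all but countably many directions. By scaling, they converge almost surely in any fixed direction. We do not identify the limit.
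\item \emph{Bi-infinite geodesics.} A bi-infinite geodesic gives a global maximizer of a random function made from the forward and backward Busemann limits. This function has at most one maximizer. Up to an additive constant its law is translation invariant, so it has none.
\item \emph{Coalescence.} The probability that two neighboring geodesics fail to coalesce is at most the probability that a given point lies on a geodesic from far in the past. This is a one-line count on a vertical line. By Step 3 the latter probability tends to zero.
\end{enumerate}

Each step borrows from earlier work. Step 1 is a form of Newman's straightness argument, and concentration estimates for BLPP appear in~\cite{HMO02}. In Step 2, the path-crossing inequality goes back to~\cite{AW99}, squeezing between nearby directions is used in~\cite{GRS17,DH17,ARS20}, and the passage from almost every direction to every direction by a symmetry is as in~\cite{HN01,BCK14}. Forward and backward Busemann functions are also compared in~\cite{Sep20,SS23a}, where their explicit laws lead to a random walk estimate. Step 3 replaces that estimate by uniqueness of the maximizer. Step 4 is an instance of the principle of Chaika and Krishnan~\cite{CK19} that stationary planar walks either coalesce or contain bi-infinite trajectories. None of the results of these papers is assumed here.

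\subsection{Organization of the paper}
Section~\ref{sec:defs} defines the model, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:construction} constructs directed geodesics. Section~\ref{sec:fixed} obtains the Busemann limits and uses them to settle uniqueness. Section~\ref{sec:coal} treats bi-infinite geodesics and coalescence.

\section{Definitions and previous results}\label{sec:defs}

\subsection{Preliminaries}
Increments of a function $f:\R\to\R$ are written $f(s,t)=f(t)-f(s)$. The symbols $\le$, $\wedge$, $\vee$ act on sequences coordinatewise. Intervals of indices are intervals of integers. A sequence $(t_n)$ is \emph{$\theta$-directed}, or has \emph{direction} $\theta$, if $t_n/n\to\theta$ as $n\to\infty$.

\subsection{Geodesics in Brownian last-passage percolation}
Let $\{B_r\}_{r\in\Z}$ be independent two-sided standard Brownian motions. A \emph{path} on an interval $I\subseteq\Z$ is a nondecreasing real sequence $\pi=(\pi_r)_{r\in I}$. It is drawn in the plane by moving along level $r$ from time $\pi_{r-1}$ to time $\pi_r$ and then jumping to level $r+1$. For $j<k$ and $s\le t$, define the energy and the last-passage time by
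\[
\E_{j,k}(\pi)=\sum_{r=j+1}^kB_r(\pi_{r-1},\pi_r),\qquad
G(j,s;k,t)=\max\{\E_{j,k}(\pi):\pi_j=s,\ \pi_k=t\}.
\]
In the notation of~\cite{SS23a}, $G(j,s;k,t)=L_{(j+1,s),(k,t)}$. A path on $I$ is a \emph{geodesic} if $\E_{j,k}(\pi)=G(j,\pi_j;k,\pi_k)$ for all $j<k$ in $I$.

A \emph{semi-infinite geodesic from the point} $(m,t)$ is a geodesic on $[m-1,\infty)$ with $\pi_{m-1}=t$. Its later entries are allowed to be $+\infty$. If $r$ is the first index with $\pi_r=\infty$, the requirement is that $(\pi_{m-1},\dots,\pi_{r-1},u)$ be a geodesic for all real $u\ge\pi_{r-1}$. For $0<\theta<\infty$, a $\theta$-directed semi-infinite geodesic is called a \emph{$\theta$-ray}. We also say that a $\theta$-ray on $[j,\infty)$ \emph{starts at time} $\pi_j$. Two rays \emph{coalesce} if their entries agree from some index on. A \emph{bi-infinite geodesic} is a geodesic on $\Z$.

The following deterministic facts come straight from the definitions. The function $G$ is continuous in $(s,t)$, so pointwise limits of geodesics are geodesics. A geodesic remains one if its first or last horizontal segment is shortened. Concatenating or extending paths gives
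\begin{align}
G(i,s;k,t)&\ge G(i,s;j,u)+G(j,u;k,t) &&\text{for } i<j<k,\ s\le u\le t,\label{eq:super}\\
G(j,s';k,t')&\ge B_{j+1}(s',s)+G(j,s;k,t)+B_k(t,t') &&\text{for } s'\le s\le t\le t'.\label{eq:extend}
\end{align}
Equality holds in~\eqref{eq:super} when $u=\pi_j$ for a geodesic $\pi$ on $[i,k]$ from $s$ to $t$. Since the energy is a sum of functions of single entries,
\begin{equation}\label{eq:modular}
\E_{j,k}(\pi\wedge\sigma)+\E_{j,k}(\pi\vee\sigma)=\E_{j,k}(\pi)+\E_{j,k}(\sigma).
\end{equation}
Applied to geodesics from $s$ to $u'$ and from $t$ to $u$, this gives the path-crossing inequality
\begin{equation}\label{eq:cross}
G(j,s;k,u')-G(j,t;k,u')\le G(j,s;k,u)-G(j,t;k,u)\qquad\text{for } s\le t\le u\le u'.
\end{equation}

\subsection{Symmetries and concentration}
Each of the following maps preserves the law of the environment and carries geodesics to geodesics.
\begin{enumerate}[label=\rm(\alph*)]\itemsep=3pt
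\item \emph{Shifts:} $B_r(t)\mapsto B_{r+k}(a,a+t)$ and $\pi_r\mapsto\pi_{r+k}-a$, for $k\in\Z$ and $a\in\R$.
\item \emph{Scaling:} $B_r(t)\mapsto \sqrt c\,B_r(t/c)$ and $\pi_r\mapsto c\pi_r$, for $c>0$. This multiplies directions by $c$.
\item \emph{Reflection:} $B_r(t)\mapsto -B_{-r}(-t)$ and $\pi_r\mapsto-\pi_{-r-1}$.
\end{enumerate}
The one outside result we use is the inequality of Borell and of Tsirelson, Ibragimov and Sudakov.

\begin{theorem}[\cite{BLM13}, Theorem 5.8]\label{thm:gauss}
Let $X$ be the maximum of a continuous centered Gaussian process on a compact metric space, all of whose variances are at most $v$. Then $\Pp(|X-\Ee X|\ge x)\le2e^{-x^2/(2v)}$ for $x>0$.
\end{theorem}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
BLPP has the following properties.
\begin{enumerate}[label=\rm(\roman*),ref=\rm(\roman*)]\itemsep=3pt
\item\label{exist} {\rm(Existence)} Almost surely, for all $\mathbf x\in\Z\times\R$ and all $\theta>0$ simultaneously, there is a $\theta$-ray from $\mathbf x$.
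\item\label{unique} {\rm(Uniqueness)} Fix $\mathbf x\in\Z\times\R$ and $\theta>0$. Almost surely there is exactly one $\theta$-ray from $\mathbf x$.
\item\label{nonunique} {\rm(Non-uniqueness)} Fix $\theta>0$. Almost surely, the points with more than one $\theta$-ray form a countably infinite set. From each such point $(m,t)$, at most one $\theta$-ray visits $(m,t+\ve)$ for some $\ve>0$, and the remaining ones visit $(m+1,t)$.
\item\label{directed} {\rm(Directedness)} Almost surely, every semi-infinite geodesic has a direction in $[0,\infty]$.
\item\label{axes} {\rm(Axis directions)} Almost surely, the following holds for every semi-infinite geodesic $\pi$ from every point $(m,t)$. If $\pi$ has direction $0$, then $\pi_r=t$ for all $r\ge m$. If $\pi$ has direction $\infty$, then $\pi_r=\infty$ for all $r\ge m$.
\item\label{bi} {\rm(Bi-infinite geodesics)} Fix $\theta,\eta>0$. Almost surely, no bi-infinite geodesic $\pi$ satisfies both $\pi_n/n\to\theta$ and $\pi_{-n}/n\to-\eta$ as $n\to\infty$.
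\item\label{coal} {\rm(Coalescence)} Fix $\theta>0$. Almost surely, any two $\theta$-rays coalesce.
\end{enumerate}
\end{theorem}

\begin{remark}
The paper~\cite{SS23a} also determines the law of the Busemann functions and studies them as a process in the direction. Those results are not needed for Theorem~\ref{thm:main}, and we do not reprove them.
\end{remark}

\section{Construction of the semi-infinite geodesics}\label{sec:construction}

\subsection{Key lemmas}
The first lemma is the source of every uniqueness statement in the paper. It is of a standard type; compare~\cite[Lemma 2.6]{KP90} and~\cite[Appendix B]{Ham19}.

\begin{lemma}[No ties]\label{lem:ties}
Let $S$ be a deterministic set of paths on $[j,k]$. Let $\phi:S\to\R$ be a random continuous function, independent of $(B_{j+1},\dots,B_k)$. Almost surely, all maximizers of $\E_{j,k}+\phi$ over $S$ have the same open intervals $(\pi_{r-1},\pi_r)$, $j<r\le k$. In particular, if $\pi_j$ is the same for all $\pi\in S$, there is almost surely at most one maximizer.
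\end{lemma}

\begin{proof}
If two open intervals differ, one of them contains an interval $(a,b)$, with rational $a<b$, that is disjoint from the other. So fix $r$, $a$ and $b$. Let $M_1$ be the supremum of $\E_{j,k}+\phi$ over the paths in $S$ for which $(\pi_{r-1},\pi_r)$ contains $(a,b)$. Let $M_0$ be the supremum over those for which it is disjoint from $(a,b)$. The pair $(M_0,\,M_1-B_r(a,b))$ depends on $B_r$ only through its increments within $(-\infty,a]$ and within $[b,\infty)$. Hence it is independent of $B_r(a,b)$, which has a density. It follows that $\Pp(M_0=M_1\in\R)=0$.
\end{proof}

\begin{lemma}[Ordering]\label{lem:order}
Almost surely, for all $j<k$ and all geodesics $\pi,\sigma$ on $[j,k]$, the inequalities $\pi_j<\sigma_j$ and $\pi_k<\sigma_k$ imply $\pi\le\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ties}, geodesics between rational times are almost surely unique. Choose rationals $p\in(\pi_j,\sigma_j)$ and $q\in(\pi_k,\sigma_k)$. If $p>q$, then $q\in(\pi_j,\sigma_j)$ and we replace $p$ by $q$. Let $\gamma$ be the geodesic on $[j,k]$ from $p$ to $q$. The paths $\pi\wedge\gamma$ and $\pi\vee\gamma$ have the endpoints of $\pi$ and $\gamma$, respectively, so by~\eqref{eq:modular} both are geodesics. Uniqueness gives $\pi\vee\gamma=\gamma$, that is, $\pi\le\gamma$. In the same way $\gamma\le\sigma$.
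\end{proof}

The next lemma contains the only estimate in the paper.

\begin{lemma}[Straightness]\label{lem:straight}
Almost surely, for each integer $K\ge1$, the following holds for all sufficiently large powers of two $n$. If $|i|\le Kn$ and $\pi$ is a geodesic on $[i-n,i+n]$ with entries in $[-Kn,Kn]$, then
\[
|\pi_{i+n}-2\pi_i+\pi_{i-n}|\le n^{9/10}.
\]
\end{lemma}

\begin{proof}
Let $a_n=\Ee G(0,0;n,1)$. By shifts and scaling, $\Ee G(j,s;j+n,t)=a_n\sqrt{t-s}$. We have $a_2=\Ee\max_{[0,1]}(B_1-B_2)>0$, and~\eqref{eq:super} gives $\sqrt2\,a_{2n}\ge2a_n$. Hence $a_n\ge a_2\sqrt{n/2}$ when $n$ is a power of two.

Fix $K$. We claim that almost surely, for large powers of two $n$,
\begin{equation}\label{eq:uniform}
\bigl|G(j,s;j+n,t)-a_n\sqrt{t-s}\,\bigr|\le a_nn^{1/5}
\qquad\text{for all } |j|\le(K+1)n \text{ and } -Kn\le s\le t\le Kn.
\end{equation}
The energy of a path from $s$ to $t$ has variance $t-s\le2Kn$. So for given $j,s,t$, Theorem~\ref{thm:gauss} shows that the left side of~\eqref{eq:uniform} exceeds $n^{2/3}$ with probability at most $Ce^{-n^{1/3}/C}$, where $C=C(K)$. By the reflection principle, a bound of the same form holds for the probability that a given $B_r$ has an increment larger than $n^{2/3}$ in absolute value within $[-Kn,Kn]$. By Borel--Cantelli, for large $n$ none of these events occurs for any $|j|,|r|\le(K+2)n$ and any integers $s\le t$ in $[-Kn,Kn]$.

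For real $s\le t$, apply~\eqref{eq:extend} after rounding the endpoints to integers, outward for the upper bound and inward for the lower bound. When $t-s<2$, use instead the lower bound $G(j,s;j+n,t)\ge B_{j+1}(s,t)$. This bounds the left side of~\eqref{eq:uniform} by $\sqrt2\,a_n+3n^{2/3}$. Since $n^{2/3}=O(a_nn^{1/6})$, the claim follows.

Now let $\pi$ be as in the statement. Put $x=\pi_i-\pi_{i-n}$, $y=\pi_{i+n}-\pi_i$ and $w=\sqrt{2(x+y)}$. The energy of $\pi$ is at least that of the best path with the same endpoints whose $i$th entry is $(\pi_{i-n}+\pi_{i+n})/2$. Apply~\eqref{eq:uniform} to both halves of both paths and divide by $a_n$:
\[
\sqrt x+\sqrt y\ge w-4n^{1/5}.
\]
Also $\sqrt x+\sqrt y\le w\le\sqrt{4Kn}$. Therefore
\[
(x-y)^2=(\sqrt x+\sqrt y)^2\bigl(w^2-(\sqrt x+\sqrt y)^2\bigr)\le w^2\cdot2w\cdot4n^{1/5}\le64K^{3/2}n^{17/10},
\]
which is at most $n^{18/10}$ for large $n$.
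\end{proof}

\subsection{Existence and directedness}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts~\ref{exist} and~\ref{directed}]
We work on the event where Lemmas~\ref{lem:order} and~\ref{lem:straight} hold. The argument is deterministic.

\medskip\noindent\textbf{Part~\ref{exist}:} The conclusion of Lemma~\ref{lem:straight} survives any shift of the environment, because a shift only changes $K$. So it is enough to construct, for each $\theta>0$, a $\theta$-ray on $[0,\infty)$ that starts at time $0$.

Let $\pi^N$ be a geodesic on $[0,2^N]$ from $0$ to $\theta2^N$, and set $\rho^N_k=2^{-k}\pi^N_{2^k}$. Apply Lemma~\ref{lem:straight} with $K\ge2\theta+2$ and $i=n=2^k$. It gives $k_0$ such that, for $k_0\le k<N$,
\[
\rho^N_{k+1}\le\theta+1\quad\Longrightarrow\quad|\rho^N_k-\rho^N_{k+1}|\le2^{-k/10}.
\]
Put $\ve_k=\sum_{l\ge k}2^{-l/10}$ and enlarge $k_0$ so that $\ve_{k_0}\le1$. Downward induction from $\rho^N_N=\theta$ gives $|\rho^N_k-\theta|\le\ve_k$ for $k_0\le k\le N$. Thus each entry of $\pi^N$ stays bounded as $N\to\infty$. A subsequence converges pointwise to a geodesic $\pi$ on $[0,\infty)$ with $\pi_0=0$ and $2^{-k}\pi_{2^k}\to\theta$.

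By monotonicity, $\pi_r=O(r)$. So for each fixed integer $l\ge1$, Lemma~\ref{lem:straight} applies with $n=2^k$ and $i=l2^k$, and gives
\[
2^{-k}\bigl(\pi_{(l+1)2^k}-2\pi_{l2^k}+\pi_{(l-1)2^k}\bigr)\to0\qquad\text{as }k\to\infty.
\]
By induction on $l$, $2^{-k}\pi_{l2^k}\to l\theta$. Given an integer $M\ge1$, every large $r$ lies in an interval $[l2^k,(l+1)2^k]$ with $M\le l<2M$. By monotonicity again, all limit points of $\pi_r/r$ lie between $\theta M/(M+1)$ and $\theta(M+1)/M$. Let $M\to\infty$.

\medskip\noindent\textbf{Part~\ref{directed}:} A semi-infinite geodesic $\pi$ with an infinite entry has direction $\infty$. Suppose that all entries are finite and $\liminf\pi_n/n<\theta<\limsup\pi_n/n$. Then $\theta>0$, so there is a $\theta$-ray $\sigma$. We can find $j<l<k$ with $\pi_j<\sigma_j$, $\pi_l>\sigma_l$ and $\pi_k<\sigma_k$. This contradicts Lemma~\ref{lem:order}.
\end{proof}

\section{Busemann functions and geodesics in a fixed direction}\label{sec:fixed}

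\subsection{Existence of the Busemann limits}
The existence of the following limits was first proved in~\cite{ARS20,SS23a} from the Burke property.

\begin{lemma}\label{lem:buse}
Fix $\theta>0$. Almost surely, for every $j\in\Z$ and every $\theta$-directed sequence $(t_n)$, the limit
\begin{equation}\label{eq:buse}
f_j(s)=\lim_{n\to\infty}\bigl[G(j,s;n,t_n)-G(j,0;n,t_n)\bigr]
\end{equation}
exists locally uniformly in $s\in\R$ and does not depend on $(t_n)$. In particular, $f_j$ is continuous and is a measurable function of $\{B_r\}_{r>j}$.
\end{lemma}

\begin{proof}
By shifts and scaling, it suffices to prove this for $j=0$ and for one deterministic value of $\theta$. For $s\le t\le u$, write
\[
\Delta_{n,u}(s,t)=G(0,s;n,u)-G(0,t;n,u).
\]
This quantity is additive in the interval $[s,t]$. It is nonincreasing in $u$ by~\eqref{eq:cross}, and it is at least $B_1(s,t)$ by~\eqref{eq:extend}.

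We first prove a comparison, valid on the event where Lemmas~\ref{lem:order} and~\ref{lem:straight} hold. Let $M\ge1$ be an integer, and let $(x_n)$ and $(y_n)$ have directions $0<\alpha<\beta<\infty$. Then for all sufficiently large $k$,
\begin{equation}\label{eq:compare}
\Delta_{n,y_n}(s,t)\le\Delta_{k,x_k}(s,t)\qquad\text{for all } n>k\text{ and }-M\le s\le t\le M.
\end{equation}
To see this, use Part~\ref{exist} to take a ray $\sigma$ on $[0,\infty)$ that starts at time $-M-1$ and has direction in $(\alpha,\beta)$. Let $k$ be so large that $M<x_n<\sigma_n<y_n$ for all $n\ge k$. Let $\pi$ be a geodesic on $[0,n]$ from $s$ to $y_n$. By Lemma~\ref{lem:order}, $\pi_k\ge\sigma_k>x_k$. Now split at $(k,\pi_k)$ with~\eqref{eq:super}, which is an equality for the starting time $s$ and an inequality for the starting time $t$. This gives $\Delta_{n,y_n}(s,t)\le\Delta_{k,\pi_k}(s,t)\le\Delta_{k,x_k}(s,t)$, as claimed.

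By~\eqref{eq:compare}, the jointly measurable process
\[
D_M(\alpha)=\limsup_{n\to\infty}\Delta_{n,n\alpha}(-M,M),\qquad\alpha>0,
\]
is almost surely finite and nonincreasing. So it has at most countably many discontinuities. By Fubini's theorem there is a deterministic $\theta>0$ such that, almost surely, every $D_M$ is continuous at $\theta$.

Let $(t_n)$ be $\theta$-directed and let $\alpha<\theta<\beta$. If $k$ is large and $k<n<N$, then~\eqref{eq:compare} gives $\Delta_{N,N\beta}\le\Delta_{n,t_n}\le\Delta_{k,k\alpha}$ on all subintervals of $[-M,M]$. The difference of the two outer terms is nonnegative and additive, so it is largest on the whole interval. Hence, for $k<n,n'<N$ and $-M\le s\le t\le M$,
\[
\bigl|\Delta_{n,t_n}(s,t)-\Delta_{n',t_{n'}}(s,t)\bigr|\le\Delta_{k,k\alpha}(-M,M)-\Delta_{N,N\beta}(-M,M).
\]
Take $\liminf_{N\to\infty}$ and then $\limsup_{k\to\infty}$. The right side becomes $D_M(\alpha)-D_M(\beta)$, which tends to $0$ as $\alpha,\beta\to\theta$. So $\Delta_{n,t_n}$ is uniformly Cauchy on $[-M,M]$, and the limit~\eqref{eq:buse} exists. Interlacing two $\theta$-directed sequences shows that they give the same limit.
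\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:rays}
Fix $\theta>0$. Almost surely, the following holds for all $j\in\Z$ and $q\in\Q$. There is exactly one $\theta$-ray $\gamma$ on $[j,\infty)$ that starts at time $q$. Moreover, any $\theta$-rays $\pi,\sigma$ on $[j,\infty)$ with $\pi_j\le q\le\sigma_j$ satisfy $\pi\le\gamma\le\sigma$.
\end{lemma}

\begin{proof}
For $k>j$, put $F_k(\pi)=\E_{j,k}(\pi)+f_k(\pi_k)$. Let $\pi$ be a $\theta$-ray, and let $\pi'$ be any path on $[j,k]$ with $\pi'_j=\pi_j$. For large $n$,
\[
\E_{j,k}(\pi)+G(k,\pi_k;n,\pi_n)=G(j,\pi_j;n,\pi_n)\ge\E_{j,k}(\pi')+G(k,\pi'_k;n,\pi_n).
\]
Subtract $G(k,0;n,\pi_n)$ and let $n\to\infty$. By Lemma~\ref{lem:buse}, $F_k(\pi)\ge F_k(\pi')$. So every $\theta$-ray maximizes $F_k$ among the paths with its starting time.

Since $f_k$ is independent of $(B_{j+1},\dots,B_k)$, Lemma~\ref{lem:ties} shows that almost surely this maximizer is unique for all $j<k$ and all rational starting times. Together with Part~\ref{exist}, this proves the first claim.

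The identity~\eqref{eq:modular} also holds for $F_k$. The paths $\pi\wedge\gamma$ and $\pi\vee\gamma$ start at the times $\pi_j$ and $q$, so both are maximizers. Hence $\pi\vee\gamma=\gamma$ on $[j,k]$ for every $k$. In the same way $\sigma\wedge\gamma=\gamma$.
\end{proof}

The entries of $\gamma$ are random variables, because they are coordinates of the unique maximizer of a random continuous function. Write $J^\theta_j(q)=\gamma_{j+1}$ for the first jump time of $\gamma$.

\begin{lemma}\label{lem:jump}
There is a random variable $\xi$ with values in $(0,\infty)$ such that $J^\theta_j(q)\deq q+\theta\xi$ for all $\theta>0$, $j\in\Z$ and $q\in\Q$.
\end{lemma}

\begin{proof}
By shifts and scaling, the identity holds with $\xi=J^1_0(0)$. Let $\gamma$ be the corresponding ray, and suppose that $\gamma_1=0$. Let $r\ge2$ be the first index with $\gamma_r>0$. Replacing $\gamma_1,\dots,\gamma_{r-1}$ by a common value $u\in(0,\gamma_r)$ changes the energy by $B_1(u)-B_r(u)$. Almost surely, for every $r\ge2$, this is positive for some arbitrarily small $u>0$. Since $\gamma$ is a geodesic, $\Pp(\xi=0)=0$.
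\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts~\ref{unique}, \ref{nonunique} and~\ref{axes}]
\textbf{Part~\ref{unique}:} This is Lemma~\ref{lem:rays} after a shift.

\medskip\noindent\textbf{Part~\ref{nonunique}:} Fix $j$ and consider $\theta$-rays on $[j,\infty)$. Suppose that two rays starting at time $t$ both jump strictly after $t$. Shorten their first segments so that they start at a common rational time. By Lemma~\ref{lem:rays} they coincide. So at most one ray from $(j+1,t)$ begins horizontally, and the others jump at once to $(j+2,t)$.

Next fix $k>j$. To each $t$ from which two rays have different $k$th entries, assign a rational number strictly between these entries. By Lemma~\ref{lem:rays}, rays with different starting times are ordered, so different $t$ receive different rationals. Taking the union over $j$ and $k$ shows that the set of points of non-uniqueness is countable.

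To show that it is infinite, we find one such point on each level. By Lemma~\ref{lem:jump}, almost surely $J^\theta_j(0)>0$, and $J^\theta_j(q)<0$ for some rational $q<0$. Suppose that the ray starting at time $t$ is unique for every real $t$, and let $J(t)$ be its first jump time. If $t_i\to t$, the rays starting at $t_i$ eventually lie between those starting at $t-1$ and $t+1$. So they form a pointwise bounded family, and every subsequential limit is a $\theta$-ray starting at $t$. Hence $J$ is continuous, and $J(t)=0$ for some $t<0$. Shortening the first segment of this ray gives a ray that starts at time $0$ and jumps at time $0$. This contradicts $J^\theta_j(0)>0$.

\medskip\noindent\textbf{Part~\ref{axes}:} By Lemma~\ref{lem:jump}, $J^\theta_j(q)$ tends in probability to $q$ as $\theta\to0$, and to $\infty$ as $\theta\to\infty$. So almost surely, for all $j\in\Z$ and $q\in\Q$,
\begin{equation}\label{eq:extreme}
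\inf_{\theta\in\Q_{>0}}J^\theta_j(q)=q\qquad\text{and}\qquad\sup_{\theta\in\Q_{>0}}J^\theta_j(q)=\infty.
\end{equation}
Let $\pi$ be a semi-infinite geodesic on $[j,\infty)$.

Suppose that $\pi$ has direction $0$. For all rational $q>\pi_j$ and $\theta>0$, Lemma~\ref{lem:order} gives $\pi_{j+1}\le J^\theta_j(q)$. By~\eqref{eq:extreme}, $\pi_{j+1}=\pi_j$. By induction, all entries of $\pi$ are equal.

Suppose that $\pi$ has direction $\infty$ and that $\pi_{j+1}<\infty$. Take rational $q<\pi_j$ and $\theta>0$, and let $\gamma$ be the $\theta$-ray on $[j,\infty)$ starting at time $q$. Then $\gamma_k<\pi_k$ for some $k>j+1$. If $\pi$ has infinite entries, we take $k$ to be the first such index and replace $\pi_k$ by a large real number. Lemma~\ref{lem:order} gives $J^\theta_j(q)\le\pi_{j+1}$ for all rational $\theta$, contrary to~\eqref{eq:extreme}. Hence $\pi_{j+1}=\infty$.
\end{proof}

\section{Bi-infinite geodesics and coalescence}\label{sec:coal}

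\subsection{Bi-infinite geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part~\ref{bi}]
Let $f_j$ be the limits~\eqref{eq:buse} in direction $\theta$. By Lemma~\ref{lem:buse} and reflection, almost surely the limits
\[
g_j(s)=\lim_{n\to\infty}\bigl[G(-n,-t_n;j,s)-G(-n,-t_n;j,0)\bigr]
\]
exist and are the same for all $\eta$-directed sequences $(t_n)$. The function $g_j$ is continuous and depends only on $\{B_r\}_{r\le j}$. Define
\[
H_j(s,t)=g_{j-1}(s)+B_j(s,t)+f_j(t),\qquad s<t.
\]

Let $\pi$ be a bi-infinite geodesic with the given directions. Then $\pi_{j-1}<\pi_j$ for some $j$. For any $s<t$ and all large $n$,
\[
G(-n,\pi_{-n};j-1,s)+B_j(s,t)+G(j,t;n,\pi_n)\le G(-n,\pi_{-n};n,\pi_n),
\]
with equality at $(s,t)=(\pi_{j-1},\pi_j)$. Subtract $G(-n,\pi_{-n};j-1,0)+G(j,0;n,\pi_n)$ and let $n\to\infty$. This shows that $(\pi_{j-1},\pi_j)$ maximizes $H_j$. It remains to prove that, almost surely, $H_j$ has no maximizer.

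The pair $(g_{j-1},f_j)$ is independent of $B_j$. By Lemma~\ref{lem:ties}, $H_j$ almost surely has at most one maximizer. Hence the events
\[
\{H_j\text{ has a maximizer }(s,t)\text{ with }i\le s<i+1\},\qquad i\in\Z,
\]
are disjoint up to null sets. Shifting the environment by a time $a$ replaces $H_j(s,t)$ by $H_j(s+a,t+a)$ plus a constant. So these infinitely many events all have the same probability, which must be zero.
\end{proof}

For coalescence we need a version of this result with no assumption on the backward end. In it we allow entries equal to $-\infty$, with the meaning obtained by reflection from the convention for $+\infty$.

\begin{lemma}\label{lem:onesided}
Fix $\theta>0$. Almost surely, no geodesic on $\Z$ with entries in $[-\infty,\infty)$ satisfies $\pi_n/n\to\theta$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Such a geodesic has $-\infty<\pi_{k-1}<\pi_k$ for some $k$. The reflection of its restriction to $(-\infty,k+1]$ is a semi-infinite geodesic whose first jump time is finite and whose entries are not all equal. Apply Parts~\ref{directed} and~\ref{axes} to the reflected environment. They show that all entries of $\pi$ are finite and that $\pi_{-n}/n\to-\eta$ for some $\eta\in(0,\infty)$. Lemma~\ref{lem:straight} with $i=0$ gives $\pi_n+\pi_{-n}=o(n)$ along powers of two, so $\eta=\theta$. This is excluded by Part~\ref{bi} for the fixed pair $(\theta,\theta)$.
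\end{proof}

\subsection{Coalescence}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part~\ref{coal}]
Let $\pi$ be a $\theta$-ray that starts no later than a rational time $q$. Call $r=\min\{i:\pi_i>q\}$ its \emph{level at time $q$}. Then $(q,\pi_r,\pi_{r+1},\dots)$ is the unique $\theta$-ray from the point $(r,q)$. So any two $\theta$-rays eventually follow rays from two points of $\Z\times\{q\}$, for a large rational $q$. By shift invariance and countability, it suffices to show that
\[
p=\Pp\bigl(\text{the $\theta$-rays from $(0,0)$ and $(1,0)$ do not coalesce}\bigr)
\]
is zero.

For an integer $T\ge1$, let $\ell_T(m)$ be the level at time $0$ of the $\theta$-ray from $(m,-T)$. Two such rays with the same level at time $0$ coalesce. If $\pi$ and $\sigma$ are the rays from $(m,-T)$ and $(m+1,-T)$, then $\sigma_m=-T\le\pi_m$, so $\sigma\le\pi$ on $[m,\infty)$ by Lemma~\ref{lem:rays}. Hence $\ell_T$ is nondecreasing. By shift invariance,
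\[
p\le\Pp\bigl(\ell_T(0)<\ell_T(1)\bigr)
=\sum_{k\in\Z}\Pp\bigl(\ell_T(0)=k<\ell_T(1)\bigr)
=\sum_{k\in\Z}\Pp\bigl(\ell_T(-k)=0<\ell_T(1-k)\bigr).
\]
Because $\ell_T$ is nondecreasing, the events in the last sum are disjoint. Each is contained in
\[
A_T=\{\ell_T(m)=0\text{ for some }m\in\Z\}.
\]
Thus $p\le\Pp(A_T)$ for every $T$, and so $p\le\Pp(A_T\text{ occurs for infinitely many }T)$.

Suppose that $A_T$ occurs for infinitely many $T$. For these $T$, choose a $\theta$-ray $\pi^T$ from a point $(m_T,-T)$ with $\pi^T_{-1}\le0<\pi^T_0$. At all indices $r\ge0$, each $\pi^T$ agrees with the $\theta$-ray from $(0,0)$. Set $\pi^T_r=-T$ for $r<m_T-1$, and pass to a subsequence along which $\pi^T_r\to\pi_r\in[-\infty,\infty)$ for every $r\in\Z$. If $\pi_r$ is finite, then $\pi^T_r>-T$ for large $T$, so the segment of $\pi^T$ on level $r$ belongs to the original ray. Hence every bounded portion of $\pi$ is a limit of portions of geodesics, and $\pi$ is a geodesic on $\Z$. It also satisfies $\pi_n/n\to\theta$. By Lemma~\ref{lem:onesided} this has probability zero, so $p=0$.
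\end{proof}

\begin{thebibliography}{HMO02}

\bibitem[ARS20]{ARS20}
T.~Alberts, F.~Rassoul-Agha, and M.~Simper.
Busemann functions and semi-infinite O'Connell--Yor polymers.
\emph{Bernoulli} 26 (2020), 1927--1955.

\bibitem[AW99]{AW99}
S.~E. Alm and J.~C. Wierman.
Inequalities for means of restricted first-passage times in percolation theory.
\emph{Combin. Probab. Comput.} 8 (1999), 307--315.

\bibitem[Bak16]{Bak16}
Y.~Bakhtin.
Inviscid Burgers equation with random kick forcing in noncompact setting.
\emph{Electron. J. Probab.} 21 (2016). arXiv:1406.5660.

\bibitem[BCK14]{BCK14}
Y.~Bakhtin, E.~Cator, and K.~Khanin.
Space-time stationary solutions for the Burgers equation.
\emph{J. Amer. Math. Soc.} 27 (2014), 193--238.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

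\bibitem[CK19]{CK19}
J.~Chaika and A.~Krishnan.
Stationary coalescing walks on the lattice.
\emph{Probab. Theory Related Fields} 175 (2019). arXiv:1612.00434.

\bibitem[DH17]{DH17}
M.~Damron and J.~Hanson.
Bigeodesics in first-passage percolation.
\emph{Comm. Math. Phys.} 349 (2017), 753--776.

\bibitem[GRS17]{GRS17}
N.~Georgiou, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen.
Stationary cocycles and Busemann functions for the corner growth model.
\emph{Probab. Theory Related Fields} 169 (2017), 177--222.

\bibitem[GW91]{GW91}
P.~W. Glynn and W.~Whitt.
Departures from many queues in series.
\emph{Ann. Appl. Probab.} 1 (1991), 546--572.

\bibitem[Ham19]{Ham19}
A.~Hammond.
A patchwork quilt sewn from Brownian fabric: regularity of polymer weight profiles in Brownian last passage percolation.
\emph{Forum Math. Pi} 7 (2019), e2.

\bibitem[HMO02]{HMO02}
B.~M. Hambly, J.~B. Martin, and N.~O'Connell.
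Concentration results for a Brownian directed percolation problem.
\emph{Stochastic Process. Appl.} 102 (2002), 207--220.

\bibitem[HN01]{HN01}
C.~D. Howard and C.~M. Newman.
Geodesics and spanning trees for Euclidean first-passage percolation.
\emph{Ann. Probab.} 29 (2001), 577--623.

\bibitem[KP90]{KP90}
J.~Kim and D.~Pollard.
Cube root asymptotics.
\emph{Ann. Statist.} 18 (1990), 191--219.

\bibitem[LN96]{LN96}
C.~Licea and C.~M. Newman.
Geodesics in two-dimensional first-passage percolation.
\emph{Ann. Probab.} 24 (1996), 399--410.

\bibitem[New95]{New95}
C.~M. Newman.
A surface view of first-passage percolation.
In \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995, 1017--1023.

\bibitem[OY01]{OY01}
N.~O'Connell and M.~Yor.
Brownian analogues of Burke's theorem.
\emph{Stochastic Process. Appl.} 96 (2001), 285--304.

\bibitem[Pim16]{Pim16}
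L.~P.~R. Pimentel.
Duality between coalescence times and exit points in last-passage percolation models.
\emph{Ann. Probab.} 44 (2016), 3187--3206.

\bibitem[RS24]{RS24}
F.~Rassoul-Agha and M.~Sweeney.
Shocks and instability in Brownian last-passage percolation.
arXiv:2407.07866.

\bibitem[Sep20]{Sep20}
T.~Sepp\"al\"ainen.
Existence, uniqueness and coalescence of directed planar geodesics: proof via the increment-stationary growth process.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020). arXiv:1812.02689.

\bibitem[SS23a]{SS23a}
T.~Sepp\"al\"ainen and E.~Sorensen.
Busemann process and semi-infinite geodesics in Brownian last-passage percolation.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023). arXiv:2103.01172.

\bibitem[SS23b]{SS23b}
T.~Sepp\"al\"ainen and E.~Sorensen.
Global structure of semi-infinite geodesics and competition interfaces in Brownian last-passage percolation.
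\emph{Probab. Math. Phys.} 4 (2023). arXiv:2112.10729.

\end{thebibliography}

\end{document}
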